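\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Propn}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{1-Bit Basis Pursuit: Uniform Sign Recovery from a Nearly Optimal Number of Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 1-bit basis pursuit of Zhao and Xu is a linear program whose solutions reproduce the observed signs of linear measurements. They gave a necessary condition and a sufficient condition for it to recover the signs of $k$-sparse signals, and left open whether suitable sensing matrices exist. We first show that their necessary condition is not sufficient, and that for $k\ge2$ their sufficient condition holds for no matrix with fewer rows than columns. We then introduce a weaker range space property, which is necessary and sufficient for uniform sign recovery to hold and to survive the addition of redundant measurements. Our main result is that there are $0/1$ matrices with this property that have $n$ columns and $(k^2\log n)^{1+o(1)}$ rows. With these matrices the program recovers the sign of every $k$-sparse signal, whatever its dynamic range and whether or not it is the sparsest consistent signal. It follows that the least number of measurements needed by the 1-bit basis pursuit is $\min\{n,k^2\log n\}^{1+o(1)}$, uniformly in $k$, and that no decoder has a better exponent.
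\end{abstract}

\begin{IEEEkeywords}
1-bit compressive sensing, 1-bit basis pursuit, sign recovery, range space property, lossless condenser, cover-free family.
\end{IEEEkeywords}

\section{Introduction}

In 1-bit compressive sensing (1-bit CS), introduced by Boufounos and Baraniuk \cite{BB}, a $k$-sparse signal $x^*\in\R^n$ is observed only through $y=\sign(\Phi x^*)$, where $\Phi\in\R^{m\times n}$. As in \cite{ZX,ABK}, we take $\sign(0)=0$. The scale of $x^*$ is lost, but its support and sign may still be determined exactly. Let $J_+,J_-,J_0$ be the sets of indices at which $y$ equals $1,-1,0$. Zhao and Xu \cite{ZX} proposed to decode by the \emph{1-bit basis pursuit}
\begin{equation}\label{BP}
\min\{\|x\|_1:\ \Phi_{J_+}x\ge e,\ \ \Phi_{J_-}x\le -e,\ \ \Phi_{J_0}x=0\},
\end{equation}
where $e$ is a vector of ones. Every feasible point of (\ref{BP}) is consistent with $y$.

Their recovery theory rests on two restricted range space properties (RRSP) of $\Phi^T$. The N-RRSP of order $k$ is necessary for uniform sign recovery \cite[Theorem 4.2]{ZX}. Under the S-RRSP of order $k$, problem (\ref{BP}) has a unique solution, whose support lies in that of $x^*$, and whose sign is that of $x^*$ provided $x^*$ is a sparsest signal consistent with $y$ \cite[Theorem 4.4]{ZX}. Two questions were left open there: whether the N-RRSP is sufficient, and whether matrices with the S-RRSP exist.

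Much more is known for other criteria and other decoders. With Gaussian matrices, the direction of $x^*$ can be approximated by linear programming \cite{PV} or by any consistent $k$-sparse vector \cite{JLBB}. When $J_0=\emptyset$, problem (\ref{BP}) is the maximum $\ell_1$-margin classifier, whose error for random matrices is studied in \cite{CKLG,SDY}. These results do not give exact sign recovery. For exact and uniform support recovery, Gopi et al.\ \cite{GNJN} used $O(k^3\log n)$ measurements. Acharya, Bhattacharyya and Kamath \cite{ABK} reduced this to $O(k^2\log n)$ and proved a lower bound of order $k^2\log n/\log k$ for $2\le k\le\sqrt n$; see \cite{MP} for approximate versions. The decoder of \cite{ABK} counts nonzero measurements column by column, and it returns a set of indices rather than a consistent signal. To our knowledge, no bound below $m=n$ has been proved for uniform sign recovery by (\ref{BP}) when $k\ge2$.

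The difficulty is that the equations in (\ref{BP}) leave many directions outside the support of $x^*$ free, and the minimizer may use them to meet the inequalities more cheaply. We overcome this by building many exact linear dependencies into a sparse matrix. Our results are the following.

\begin{itemize}
\item \emph{(Propositions \ref{Sempty} and \ref{Nweak})} For $k\ge2$, the S-RRSP of order $k$ forces $m\ge n$. The N-RRSP of order $k$ does not ensure recovery even of $1$-sparse signals.
\item \emph{(Theorem \ref{nonuni}, nonuniform; Theorem \ref{uni}, uniform)} A property called the ZRSP characterizes recovery by (\ref{BP}) that is stable under appending redundant rows. For $k\ge2$ it is weaker than the S-RRSP, and it yields the sign of every $k$-sparse signal.
\item \emph{(Theorems \ref{main} and \ref{complexity}, uniform)} There are $0/1$ matrices with the ZRSP of order $k$ and
\[
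m\le 2^{C(L\log^2L)^{2/3}}\,k^2\log n,\qquad L=\lceil\log(4k\log n)\rceil,
\]
where $C$ is an absolute constant. Hence the number of measurements that (\ref{BP}) requires is $\min\{n,k^2\log n\}^{1+o(1)}$.
\end{itemize}
The last item is the main result. It does not lower the bound of \cite{ABK} for unrestricted decoders. It shows that the fixed linear program (\ref{BP}) attains that bound up to a subpolynomial factor.

Section II examines the two conditions of \cite{ZX}. Sections III and IV treat nonuniform and uniform recovery. The construction behind Theorem \ref{main} is given in Section V.

We write $[n]=\{1,\dots,n\}$, with $n\ge2$ and $1\le k\le n$, and logarithms are to base $2$. The matrix $\Phi_I$ consists of the rows of $\Phi$ in $I$, and $\Phi_{I,S}$ of the columns of $\Phi_I$ in $S$. The null space of $\Phi$ is $\mathcal N(\Phi)$ and its row space is $\mathcal R(\Phi^T)$. For $S\subseteq[n]$, we denote by $\bar S$ its complement and by $\R^S$ the space of vectors in $\R^n$ supported in $S$. Finally,
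\[
Z(S)=\{i:\ \Phi_{ij}=0\text{ for all }j\in S\}.
\]

\section{Limitations of the existing recovery conditions}

\subsection{The N-RRSP and the S-RRSP}

We restate \cite[Definitions 4.1 and 4.3]{ZX}. Let $1\le|S|\le k$ and $\sigma\in\{\pm1\}^S$, and let $y=\sign(\Phi x)$ for some $x\in\R^S$ with $\sign(x_S)=\sigma$. Call a nonempty set $I\subseteq J_+\cup J_-$ \emph{admissible} if $\Phi_{I\cup J_0,S}$ has full column rank. (In \cite{ZX}, $I$ is the complement of $T_1\cup T_2$.) Call $I$ \emph{certified} if there is $w\in\R^m$, with $\sign(w_I)=y_I$ and $w_i=0$ on $(J_+\cup J_-)\setminus I$, such that $\eta=\Phi^Tw$ satisfies
\begin{equation}\label{cert}
\eta_S=\sigma,\qquad |\eta_j|<1\ \text{ for }j\notin S.
\end{equation}
The N-RRSP of order $k$ asks that each $(S,\sigma)$ have some such $y$ with some certified admissible set. The S-RRSP of order $k$ asks that, for each $(S,\sigma,y)$, admissible sets exist and all of them be certified.

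\begin{Propn}\label{Sempty}
If $\Phi^T$ has the S-RRSP of order $k\ge2$, then each row of $\Phi$ has at most one nonzero entry and no column is zero. In particular, $m\ge n$.
\end{Propn}

\emph{Proof.} Since admissible sets exist, any two columns are linearly independent. Suppose that row $i$ is nonzero at both indices of a two-element set $S$. Choose $i'$ such that $H=\Phi_{\{i,i'\},S}$ is invertible, and let $x\in\R^S$ solve $(\Phi x)_i=0$, $(\Phi x)_{i'}=1$. Both components of $x_S$ are nonzero; put $\sigma=\sign(x_S)$.

Small perturbations of $x$ give $x^+,x^-\in\R^S$ with sign $\sigma$ such that $\pm(\Phi x^\pm)_i>0$ and $\Phi x^\pm$ vanishes only on $Z(S)$. The set $I=\{i,i'\}$ is admissible for both. Its certificates $w^\pm$ are supported in $I\cup Z(S)$, so $H^Tw_I^+=\sigma=H^Tw_I^-$. Hence $w_i^+=w_i^-$, which contradicts $w_i^+>0>w_i^-$. $\Box$

\begin{Propn}\label{Nweak}
For every $k$ there is a matrix $\Phi$ with $m<n$ such that $\Phi^T$ has the N-RRSP of order $k$, while all $n$ standard basis vectors have the same sign measurements.
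\end{Propn}

\emph{Proof.} Let $q>6k$ be prime. As in \cite{DeV}, take as columns the normalized indicator vectors of the graphs of the $q^3$ polynomials of degree at most $2$ over $\F_q$. There are $q^2$ rows, and distinct columns have inner product at most $2/q$. After a small perturbation, all entries are positive, the columns are unit vectors, and their inner products are below $1/(3k)$. Every standard basis vector then gives $y=e$.

Given $(S,\sigma)$, the Gram matrix of the columns in $S$ is diagonally dominant, so some $x\in\R^S$ has $(\Phi^T\Phi x)_S=\sigma$. From $\|x_S-\sigma\|_\infty\le\|x\|_\infty/3$ we obtain $\|x\|_\infty\le3/2$ and $\sign(x_S)=\sigma$. Moreover, $|(\Phi^T\Phi x)_j|\le1/2$ for $j\notin S$. Thus, for $y=\sign(\Phi x)$, the admissible set $J_+\cup J_-$ is certified by $w=\Phi x$. $\Box$

\subsection{Recovery criteria}

We say that (\ref{BP}) \emph{recovers the sign} of $x^*$ if every optimal solution $x$ satisfies $\sign(x)=\sign(x^*)$. The criterion of \cite{ZX} also requires the optimal solution to be unique. We let $M(n,k)$ be the least number of rows of a matrix that meets this stronger criterion for all $k$-sparse $x^*\in\R^n$.

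An \emph{extension} of $\Phi$ is a matrix obtained by appending finitely many rows (possibly none) from $\mathcal R(\Phi^T)$. Its sign measurements contain those of $\Phi$, but they define a different program (\ref{BP}).

\section{Nonuniform sign recovery}

We first fix a support $S$. The rows in $Z(S)$ give zero measurements for every $x^*\in\R^S$, and we ask that they span as much as they can.

\begin{Def}[ZRSP at $S$]\label{ZRSP}
The matrix $\Phi^T$ has the \emph{zero-row range space property} (ZRSP) at $S$ if
\begin{enumerate}
\item[(i)] every $\eta\in\mathcal R(\Phi^T)$ with $\eta_S=0$ is a linear combination of the rows in $Z(S)$;
\item[(ii)] for each $\sigma\in\{\pm1\}^S$, some $\eta\in\mathcal R(\Phi^T)$ satisfies (\ref{cert}).
\end{enumerate}
\end{Def}

Taking orthogonal complements shows that (i) is equivalent to
\begin{equation}\label{span}
\mathcal N(\Phi_{Z(S)})=\mathcal N(\Phi)+\R^S.
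\end{equation}
Condition (ii) is the range space property of classic CS \cite{Zhao}. It implies that the columns in $S$ are independent. By \cite[Theorems 4.4 and 4.26]{FR}, it is equivalent to
\begin{equation}\label{NSP}
\|h_S\|_1<\|h_{\bar S}\|_1\quad\text{for all }0\ne h\in\mathcal N(\Phi),
\end{equation}
and also to the statement that each $x^*\in\R^S$ is the unique minimizer of $\|x\|_1$ subject to $\Phi x=\Phi x^*$.

\begin{Thm}[Necessary and sufficient condition]\label{nonuni}
Let $S\neq\emptyset$ index independent columns of $\Phi$. Then $\Phi^T$ has the ZRSP at $S$ if and only if, for every extension of $\Phi$ and every $x^*\in\R^S$, all optimal solutions of (\ref{BP}) lie in $\R^S$. In that case, if (i) also holds at $S\setminus\{j\}$ for each $j\in S$, these solutions have the sign of $x^*$.
\end{Thm}

\emph{Proof.} Assume the ZRSP at $S$ and let $x$ be optimal. Since $Z(S)\subseteq J_0$, (\ref{span}) gives $x'\in\R^S$ with $\Phi x'=\Phi x$. The vector $x'$ is feasible, also for an extension, and by (ii) it has smaller norm than $x$ unless $x=x'$. So $x\in\R^S$.

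For the last assertion, fix $j\in S$. By independence, some $\eta\in\mathcal R(\Phi^T)$ vanishes on $S\setminus\{j\}$ but not at $j$. By (i) at $S\setminus\{j\}$, some row $i$ has the same property. Then $\sign(\Phi_{ij}x_j)=y_i=\sign(\Phi_{ij}x_j^*)$.

We turn to necessity. If (i) fails, there are $\eta\in\mathcal R(\Phi^T)$ and $h\in\mathcal N(\Phi_{Z(S)})$ with $\eta_S=0$ and $\eta^Th=1$. Choose $x^*\in\R^S$ such that $\Phi x^*$ vanishes only on $Z(S)$, and put $\zeta=\Phi^T\Phi x^*$. Append the row $\eta+\varepsilon\zeta$ with $\varepsilon>0$; its sign measurement is $1$. For a fixed large $t$, the vector $h+tx^*$ is feasible for all $\varepsilon>0$. But a feasible vector in $\R^S$ has norm at least $1/(\varepsilon\|\zeta\|_\infty)$, so for small $\varepsilon$ no optimal solution lies in $\R^S$.

To obtain (ii), take $0\ne x^*\in\R^S$ and append a basis of $\{\eta\in\mathcal R(\Phi^T):\eta^Tx^*=0\}$. The feasible set becomes $\{x:\Phi x=t\Phi x^*\text{ for some }t\ge t_0\}$, with $t_0>0$. Its optimal points are $t_0$ times the minimizers of $\|x\|_1$ subject to $\Phi x=\Phi x^*$. These lie in $\R^S$ by assumption, so $x^*$ is the only minimizer. $\Box$

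Condition (i) is a demand for redundancy: if the rows of $\Phi$ are independent, it allows at most $|S|$ rows outside $Z(S)$. For example, the incidence matrix of a projective plane of order $q$ is invertible, and no column support is covered by $q$ others. By the proof above, one appended row makes (\ref{BP}) fail on a $1$-sparse signal. Thus cover-freeness and the null space property together do not suffice for (\ref{BP}).

\section{Uniform sign recovery}

\begin{Def}[ZRSP of order $k$]
The matrix $\Phi^T$ has the ZRSP of order $k$ if it has the ZRSP at every $S$ with $|S|\le k$.
\end{Def}

By Proposition \ref{Sempty}, the S-RRSP of order $k\ge2$ implies this property.

\begin{Thm}\label{uni}
The matrix $\Phi^T$ has the ZRSP of order $k$ if and only if, for every extension of $\Phi$, problem (\ref{BP}) recovers the sign of every $k$-sparse signal.
\end{Thm}

\emph{Proof.} Sufficiency follows from Theorem \ref{nonuni}, the case $x^*=0$ being trivial. Conversely, recovery implies that any $k$ columns are independent, because (\ref{BP}) returns $0$ when $\Phi x^*=0$. So Theorem \ref{nonuni} applies to every nonempty $S$ with $|S|\le k$. The ZRSP at $\emptyset$ always holds. $\Box$

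We now state the main theorem, whose proof occupies Section V. Put
\[
L=\lceil\log(4k\log n)\rceil,\qquad \Lambda=(L\log^2L)^{2/3}.
\]

\begin{Thm}\label{main}
There is an absolute constant $C$ such that, for all $n$ and $k$, some $A\in\{0,1\}^{m\times n}$ with $m\le2^{C\Lambda}k^2\log n$ satisfies, for every $S$ with $|S|\le k$,
\begin{gather}
\mathcal N(A_{Z(S)})=\mathcal N(A)+\R^S,\label{A1}\\
\|h_S\|_1\le\tfrac13\|h_{\bar S}\|_1\quad\text{for all }h\in\mathcal N(A).\label{A2}
\end{gather}
In particular, $A^T$ has the ZRSP of order $k$, and (\ref{BP}) with $\Phi=A$ recovers the sign of every $k$-sparse signal.
\end{Thm}

Uniqueness of the solution costs no further measurements.

\begin{Thm}\label{complexity}
Let $A$ be as in Theorem \ref{main}. For almost every $\omega\in[1,2]^n$, problem (\ref{BP}) with $\Phi=A\operatorname{diag}(\omega)$ has, for every $k$-sparse $x^*$, a unique optimal solution, and this solution has the sign of $x^*$. Moreover, for an absolute constant $c>0$,
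\[
c\min\Big\{n,\frac{k^2\log n}{\log(2k)}\Big\}\le M(n,k)\le\min\{n,\,2^{C\Lambda}k^2\log n\}.
\]
The lower bound holds for any decoder. Thus $M(n,k)=\min\{n,k^2\log n\}^{1+o(1)}$ as $n\to\infty$, uniformly in $k$.
\end{Thm}

\emph{Proof.} The scaling preserves (\ref{A1}), and it preserves (\ref{A2}) with $2/3$ in place of $1/3$. So every optimal solution has the sign of $x^*$. In the variables $u_j=\omega_jx_j$, the constraints depend only on $y$ and the objective is $\sum_j|u_j|/\omega_j$. Intersect the feasible set with the closure of $\{u:\sign(u)=\sign(x^*)\}$. This gives one of finitely many polyhedra that do not depend on $\omega$, and the optimal set is a bounded face of it. If that face is not a point, it contains vertices $u\ne u'$, and $\sum_j(|u_j|-|u'_j|)/\omega_j=0$ is a nontrivial linear equation in the numbers $1/\omega_j$. Almost every $\omega$ avoids these finitely many equations. Together with the identity matrix, this proves the upper bound.

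The lower bound is that of \cite{ABK}; we recall the argument to cover all $k$. For $k\le2$, use $3^m\ge n$. For $k\ge3$, put $r=k-1$. If the support of column $j$ were covered by those of $r$ other columns, a generic signal on these $r$ columns would keep its measurements after a small change in coordinate $j$. So the column supports are $r$-cover-free, and in particular $m\ge k$. For such families F\"uredi \cite{Fur} proved $n\le r+\binom mt$, where $t=\lceil(m-r)/\binom{r+1}2\rceil$. If $t=1$, then $n\le2m$. Otherwise $t\le4m/r^2$ and $m/t\le k^2$, whence $\log n=O(m\log k/k^2)$. The last assertion follows from $\Lambda=o(L)$. $\Box$

\section{Proof of Theorem \ref{main}}

We label the columns by points $z_1,\dots,z_n$ of a vector space over $\F_2$ and take the rows to be indicators of cosets of certain subspaces. The equation $A_{Z(S)}x=0$ then says that many marginals of $x$ are sparse. The task is to choose the subspaces so that these marginals must come from one sparse vector.

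Matrices of cosets built from linear lossless condensers were used for sparse recovery by Cheraghchi and Indyk \cite{CI}. Our local-to-global argument borrows the greedy step of expander decoding \cite{SS}. It also follows the general pattern of agreement testing (see, e.g., \cite{DD}) and of the composition of tensor-code tests \cite{BS}. The only external result it needs is the one quoted in Lemma \ref{GUV}.

In this section, spaces are finite-dimensional over $\F_2$ and functions on them are real-valued. A function is $s$-sparse if its support size $\|\cdot\|_0$ is at most $s$, and $\delta_z$ is the indicator of $z$. The \emph{image} of $\mu$ under a map $\varphi$ is $(\varphi\mu)(u)=\sum_{\varphi(z)=u}\mu(z)$. We write $\mu^N$ for the image under reduction modulo a subspace $N$. A map \emph{isolates} $z$ in a set $T\ni z$ if no other point of $T$ has the same image. Random indices are uniform.

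\subsection{Lossless families}

A finite family $(\varphi_a)$ of linear maps on $X$ is \emph{$(K,\varepsilon)$-lossless} if $\E_a|\varphi_a(T)|\ge(1-\varepsilon)|T|$ for all $T\subseteq X$ with $|T|\le K$. The following families are due to Guruswami, Umans and Vadhan \cite{GUV}; their linearity was observed by Cheraghchi \cite{Che}.

\begin{Lem}\label{GUV}
Let $D,D',\kappa,u,\ell$ be positive integers with $2^\ell\ge D\kappa/\varepsilon$ and $(u+\ell)\lceil\kappa/u\rceil\le D'\le D$. Then there is a $(2^\kappa,\varepsilon)$-lossless family of $2^{u+\ell}$ surjective linear maps $\F_2^D\to\F_2^{D'}$.
\end{Lem}

\emph{Proof.} Let $E$ be irreducible of degree $D$ over $\F_q$. For $a\in\F_q$ and a polynomial $f$ of degree below $D$, put $\varphi_a(f)=((f^{h^i}\bmod E)(a))_{0\le i<t}$. By \cite[Theorem 3.3]{GUV},
\[
\sum_a|\varphi_a(T)|\ge\big(q-(D-1)(h-1)t\big)|T|\qquad\text{whenever }|T|\le h^t.
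\]
Take $q=2^{u+\ell}$, $h=2^u$ and $t=\lceil\kappa/u\rceil$, and restrict to polynomials with coefficients in $\F_2$. The maps are $\F_2$-linear of rank at most $D'$, and the family is $(2^\kappa,\varepsilon)$-lossless. Replace each kernel by a subspace of it that has codimension exactly $D'$ in $\F_2^D$. This cannot decrease the size of any image. $\Box$

\begin{Lem}\label{facts}
Let $(\varphi_a)$ be $(K,\varepsilon)$-lossless on $X$.
\begin{enumerate}
\item[(i)] If $|T|\le K$, the expected number of nonisolated points of $T$ is at most $2\varepsilon|T|$. If $\mu\ne0$ is $K$-sparse, then $\Pr_a(\varphi_a\mu=0)\le2\varepsilon$.
\item[(ii)] If, for each $a$, $(\psi_{ab})_b$ is $(K,\varepsilon')$-lossless on the target of $\varphi_a$, then $(\psi_{ab}\varphi_a)_{a,b}$ is $(K,\varepsilon+\varepsilon')$-lossless.
\item[(iii)] For a subspace $N$, the maps $X/N\to X/(N+\ker\varphi_a)$ form a $(K/|N|,\varepsilon)$-lossless family.
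\item[(iv)] For any space $W$, the family $(\varphi_a\otimes\id_W)$ is $(K,4\varepsilon\log K)$-lossless.
\end{enumerate}
\end{Lem}

\emph{Proof.} At most $2(|T|-|\varphi_a(T)|)$ points are nonisolated, and $\varphi_a\mu\neq0$ if some point is isolated in $\supp\mu$. This gives (i), and (ii) is immediate. For (iii), the preimage $\widetilde T\subseteq X$ of $T\subseteq X/N$ has $|N||T|$ points, while $|\varphi_a(\widetilde T)|$ is at most $|N|$ times the size of the image of $T$.

For (iv), write $X\otimes W=X^{\dim W}$, so that $\varphi_a$ acts on each coordinate. We claim that each nonempty $T$ with $|T|\le K$ has a point that is nonisolated with probability at most $4\varepsilon\log|T|$. This is clear if $|T|=1$. Otherwise, choose a coordinate whose set $V$ of values on $T$ has $|V|\ge2$, and set aside a most frequent value. At least $|V|/2$ values remain, so by (i) one of them is nonisolated in $V$ with probability at most $4\varepsilon$. At most $|T|/2$ points of $T$ take this value, and induction applied to them proves the claim. Deleting an isolated point lowers the size of the image by one, so (iv) follows by deleting such points one at a time. $\Box$

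\subsection{Gluing of sparse functions}

\begin{Lem}\label{glue}
Let $(H_a)$ be $r$-dimensional subspaces of $X$ whose quotient maps form a $(4^rK,1/100)$-lossless family, and let $3s\le K$. Let $\mu_a$ be $s$-sparse functions on $X/H_a$ such that $\mu_a^{H_a+H_b}=\mu_b^{H_a+H_b}$ for all $a,b$. Then some $2s$-sparse $\mu$ on $X$ has $\mu^{H_a}=\mu_a$ for all $a$.
\end{Lem}

\emph{Proof.} Put $\varepsilon=1/100$, and let $\mu$ minimize
\[
F(\mu)=\E_a\|\mu_a-\mu^{H_a}\|_0+\tfrac12\|\mu\|_0.
\]
Since $F(0)\le s$, the function $\mu$ is $2s$-sparse. The residuals $\nu_a=\mu_a-\mu^{H_a}$ satisfy the same compatibility equations, and their supports $T_a$ have at most $3s$ points. Suppose that $\tau=\E_a|T_a|>0$.

Choose $a,b,c$ independently and put $N=H_a+H_b+H_c$. Call $u\in T_a$ \emph{clean} if this sum is direct and the coset $u+N$ contains exactly one member of each of $T_a,T_b,T_c$. We bound the number of points that are not clean.

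Let $n_a,n_b,n_c$ count the points of $T_a,T_b,T_c$ that are nonisolated modulo $N$. By Lemma \ref{facts}(i)--(iii), each has expectation at most $4\varepsilon\tau$. If $u$ is isolated in $T_a$, the common image $\nu_a^N=\nu_b^N=\nu_c^N$ is nonzero at $u+N$, so this coset contains members of $T_b$ and $T_c$. Distinct isolated points lie in distinct cosets. Hence at most $n_a+n_b+n_c$ points of $T_a$ violate the requirement on $u+N$.

Next, if $H_b$ meets a fixed subspace nontrivially, reduction modulo $H_b$ at least halves that subspace. If the subspace has at most $4^r$ points, this has probability at most $2\varepsilon$. Applying this to $H_a$, and then to $H_a+H_b$ with $c$ in place of $b$, shows that for each $a$ the sum is direct with probability at least $1-4\varepsilon$. Altogether, the expected number of points of $T_a$ that are not clean is at most $16\varepsilon\tau$. We may therefore fix $a$, $b$ and $u\in T_a$ such that $u$ is clean for more than $3/4$ of the indices $c$.

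For such a $c$, let $v\in T_b$ and $w\in T_c$ be the members in $u+N$. Then $\nu_a(u)=\nu_b(v)=\nu_c(w)=:\theta\ne0$. Compatibility modulo $H_a+H_b$ shows that $u+H_b$ contains a member of $T_b$, which can only be $v$. So the cosets $u$ and $v$ meet, and the same holds for the other two pairs. Take $z\in u\cap v$, $z'\in v\cap w$ and $z''\in w\cap u$. The differences $z-z''\in H_a$, $z'-z\in H_b$ and $z''-z'\in H_c$ add up to zero, so $z=z'=z''$ by directness.

The point $z$ does not depend on $c$, because $v$ is the only member of $T_b$ in $u+H_b$ and $H_a\cap H_b=0$. Thus $\nu_c(z+H_c)=\theta$ for more than $3/4$ of the indices $c$. Replacing $\mu$ by $\mu+\theta\delta_z$ changes $F$ by less than $-\frac34+\frac14+\frac12=0$, a contradiction. Hence $\tau=0$. $\Box$

\subsection{Reduction of the width}

A marginal on a quotient of dimension $D$ costs $2^D$ rows. We now simulate a system of such marginals by marginals on much smaller quotients.

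A \emph{sketch graph} $\Gamma$ of width $D$ over a space $G$ is a finite graph with a subspace $N_v\subseteq G$ of codimension $D$ at each vertex $v$. Its size $|\Gamma|$ is the number of vertices and edges. An \emph{$s$-section} is a family of $s$-sparse functions $\mu_v$ on $G/N_v$ such that $\mu_v^{N_v+N_w}=\mu_w^{N_v+N_w}$ for every edge $\{v,w\}$.

\begin{Lem}\label{step}
Let $(\varphi_a)_{a\in[Q]}$ be a $(4^rK,1/100)$-lossless family of surjections $\F_2^D\to\F_2^{D-r}$. Let $\Gamma$ have width $D$, and let $M_v\supseteq N_v$ be subspaces of codimension at most $D-r$. There is a sketch graph $\Gamma'$ of width $D-r$ and size at most $5Q^2|\Gamma|$, each of whose vertices is a \emph{child} of one vertex of $\Gamma$, such that:
\begin{enumerate}
\item[(i)] every child $v'$ of $v$ has $N_{v'}\supseteq N_v$, and some child has $N_{v'}\subseteq M_v$;
\item[(ii)] if $4s\le K$, then for every $s$-section $(\mu_{v'})$ of $\Gamma'$ there is a $2s$-section $(\mu_v)$ of $\Gamma$ with $\mu_v^{N_{v'}}=\mu_{v'}$ whenever $v'$ is a child of $v$.
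\end{enumerate}
\end{Lem}

\emph{Proof.} Identify $G/N_v$ with $\F_2^D$ so that $\ker\varphi_1\subseteq M_v/N_v$. Give $v$ the pairwise adjacent children $(v,a)$, $a\in[Q]$, where $N_{v,a}/N_v=\ker\varphi_a$.

For an edge $f=\{v,w\}$, embed $G/(N_v+N_w)$ in $\F_2^D$, and let $N_{f,b}\subseteq G$ be the preimage of $\ker\varphi_b$. For each $b\in[Q]$, give $v$ a child $(v,f,b)$ whose subspace has codimension $D-r$ and lies between $N_v$ and $N_{f,b}$. Join this child to all $(v,a)$. Do the same for $w$, and join $(v,f,b)$ to $(w,f,b)$. Each vertex of $\Gamma$ contributes at most $Q^2$ to the size and each edge at most $5Q^2$, and (i) holds.

Given an $s$-section of $\Gamma'$, Lemma \ref{glue} yields $2s$-sparse functions $\mu_v$ with the required images at the children $(v,a)$. Let $v'=(v,f,b)$. The $3s$-sparse function $\mu_{v'}-\mu_v^{N_{v'}}$ has zero image modulo $N_{v'}+N_{v,a}$ for every $a$. Since $|N_{v'}/N_v|=2^r$, it is zero by Lemma \ref{facts}(i) and (iii). Finally, the edges from $(v,f,b)$ to $(w,f,b)$ show that the $4s$-sparse function $\mu_v^{N_v+N_w}-\mu_w^{N_v+N_w}$ has zero image modulo every $N_{f,b}$. It is zero by Lemma \ref{facts}(i). $\Box$

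We now fix the parameters. We may assume that $L$ exceeds any given absolute constant, since otherwise $n$ is bounded and the identity matrix proves the theorem. Put $\beta=L^2$, let $g$ be the least integer with $\beta^{g^3}\ge2^L$, and set
\[
D=\beta^{3g-1},\quad \ell=\lceil\log(100D^2)\rceil,\quad \kappa=\lceil\log(4kD^4)\rceil,\quad K=2^\kappa,\quad D_0=\kappa+\lceil\Lambda\rceil.
\]
Then $g=\Theta((L/\log L)^{1/3})$, and therefore
\begin{equation}\label{est}
\ell=O(\sqrt\Lambda),\qquad g^2\log L=O(\Lambda),\qquad \kappa\le2L,\qquad \kappa\ell/\Lambda=o(\Lambda),\qquad D_0<D.
\end{equation}

\begin{Lem}\label{reduce}
Let $\Gamma$ have width $D$, and let $M_v\supseteq N_v$ have codimension $D_0$. There are families $\mathcal L_v$ of subspaces of codimension $D_0$ containing $N_v$, with $M_v\in\mathcal L_v$ and $\sum_v|\mathcal L_v|\le2^{O(\Lambda)}|\Gamma|$, that have the following property. If $\xi$ is a function on $G$ and $\xi^N$ is $k$-sparse for all $N\in\bigcup_v\mathcal L_v$, then $\Gamma$ has a $(K/2)$-section with $\mu_v^N=\xi^N$ for all $v$ and all $N\in\mathcal L_v$.
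\end{Lem}

\emph{Proof.} We apply Lemma \ref{step} until the width is $D_0$. At width $\kappa+t>D_0$, put
\[
r=\min\{\lfloor t/5\rfloor,\ \kappa+t-D_0\},\qquad\kappa'=\kappa+2r,\qquad u=\lceil5\kappa'\ell/t\rceil.
\]
Since $t>\Lambda$, (\ref{est}) gives $u+\ell=O(\kappa\ell/t+\ell)$ and $u+\ell\le t/5$. Hence
\[
(u+\ell)\lceil\kappa'/u\rceil\le\kappa'+\kappa'\ell/u+u+\ell\le\kappa+4t/5\le\kappa+t-r,
\]
and Lemma \ref{GUV} supplies the required family, with $2^{u+\ell}$ members. Pass $M_v$ to a child whose subspace it contains, and assign $M=G$ to the other children.

Every step but the last multiplies $t$ by at most $5/6$, so there are $J\le1+4\log D$ steps. Summing a geometric series, the logarithm of the total growth in size is $O(\kappa\ell/\Lambda+J\ell)=O(\Lambda)$. Let $\mathcal L_v$ consist of the subspaces at the final descendants of $v$. One of them lies in $M_v$, and equals it by dimension.

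The functions $\xi^N$ form a $k$-section of the final graph. Since $2^Jk\le2D^4k\le K/2$, we can lift this section $J$ times by Lemma \ref{step}(ii). $\Box$

\subsection{Construction of the matrix}

Let $B=\F_2^\beta$. Apply Lemma \ref{GUV} with $u=1$, with $2L$ in place of $\kappa$, and with $\lceil\log(2L^5\beta^g)\rceil=O(\sqrt\Lambda)$ in place of $\ell$. This gives a $(K,L^{-4})$-lossless family of surjections $\varphi_1,\dots,\varphi_Q:B^{\otimes g}\to B$ with $\beta^g\le Q\le\beta^{g+3}$. After tensoring with any identity map, the family is $(K,8L^{-3})$-lossless by Lemma \ref{facts}(iv).

Consider the complete $g$-ary tree of depth three. It has $g^3$ leaves and $p=1+g+g^2\le L$ internal nodes. A \emph{seed} $a\in[Q]^p$ assigns one of the maps $\varphi_i$ to each internal node. Place a tensor factor $B$ at each leaf, and apply at each node, from the bottom up, its map to the factors at its children. This defines $C_a:B^{\otimes g^3}\to B$, and the family $(C_a)$ is $(K,8L^{-2})$-lossless. Put
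\[
G=B^{\otimes g^3}\otimes B,\qquad P_a=C_a\otimes\id_B,\qquad d=\beta^{g^3}\ge4k\log n.
\]
By the minimality of $g$,
\begin{equation}\label{seeds}
Q^p\le\beta^{(g-1)^3+O(g^2)}\le2^{L+O(\Lambda)}.
\end{equation}

A \emph{branch} is the set of three internal nodes on a path from the root to a leaf. The $g^2$ branches cover all internal nodes. A \emph{slice} $Y$ is a set of $Q^3$ seeds obtained by fixing all coordinates outside one branch. Applying only the maps at the nodes outside that branch leaves $g+2(g-1)+1$ factors $B$, and so defines a surjection $\pi_Y:G\to\F_2^D$. The three remaining maps give
\begin{equation}\label{slice}
P_a=\rho_{Y,a}\pi_Y\quad(a\in Y),\qquad\text{where }(\rho_{Y,a})_{a\in Y}\text{ is }(K,24L^{-3})\text{-lossless}.
\end{equation}

Next, (\ref{est}) and Lemma \ref{GUV} with $u=\lfloor\Lambda/2\rfloor$ give a $(K,1/100)$-lossless family of $2^{O(\Lambda)}$ surjections $\chi_b:\F_2^D\to\F_2^{D_0}$. Choose, uniformly and independently, points $z_1,\dots,z_n\in G$ and automorphisms $\Theta_{Y,1},\dots,\Theta_{Y,D}$ of $\F_2^D$ for each slice $Y$. The \emph{tests} of $Y$ are the maps $\psi=\chi_b\Theta_{Y,i}$, indexed by $(b,i)$. They always form a $(K,1/100)$-lossless family.

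Write $z_S=\{z_j:j\in S\}$. Call $Y$ \emph{$S$-good} if, for each $u\in\F_2^D\setminus\pi_Y(z_S)$, at most $1/8$ of its tests satisfy $\psi(u)\in\psi\pi_Y(z_S)$. Call a seed $a$ \emph{$S$-regular} if the points $P_az_j$, $j\in S$, are distinct and all slices containing $a$ are $S$-good.

\begin{Lem}\label{random}
With positive probability, for every $S$ with $|S|\le k+1$, the fraction of seeds that are not $S$-regular is at most $17L^{-2}$.
\end{Lem}

\emph{Proof.} Fix $S$, and let $U$ be the set of seeds at which two of the points $P_az_j$, $j\in S$, coincide. Losslessness on two-point sets shows that a nonzero tensor lies in $\ker C_a$ for at most a fraction $16L^{-2}$ of the seeds. If $U$ has larger density, the coordinate functionals of the maps $C_a$, $a\in U$, therefore contain a basis $\lambda_1,\dots,\lambda_d$ of the dual of $B^{\otimes g^3}$. Each $\lambda_i\otimes\id_B$ then takes the same value at two of the $z_j$, $j\in S$. For a fixed basis, the vectors $(\lambda_i\otimes\id_B)z_j$ are independent and uniform in $B$. By (\ref{seeds}), the probability that $U$ has density above $16L^{-2}$ is thus at most
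\[
\big(\beta Q^p(k+1)^22^{-\beta}\big)^d\le4^{-d}.
\]

Now condition on the $z_j$, and fix $Y$ and $u\notin\pi_Y(z_S)$. Let $f_i$ be the fraction of indices $b$ for which $\psi=\chi_b\Theta_{Y,i}$ satisfies $\psi(u)\in\psi\pi_Y(z_S)$. A random automorphism sends a nonzero vector to a uniform nonzero vector, so $\E f_i\le(k+1)2^{-D_0}\le2^{-100}$. If the average of the independent variables $f_i$ exceeds $1/8$, at least $D/16$ of them exceed $1/16$. By Markov's inequality, this has probability at most $2^D(2^{-96})^{D/16}=2^{-5D}$.

Summing over $u$, each slice fails to be $S$-good with probability at most $2^{-4D}$, independently of the others. So $d$ or more slices fail with probability at most $(g^2Q^p2^{-4D})^d\le4^{-d}$. Fewer than $d$ slices cover a fraction at most $dQ^{3-p}\le\beta^{2g-g^2}\le L^{-2}$ of the seeds.

There are at most $(n+1)^{k+1}\le n^{4k}\le2^d$ sets $S$, so the total failure probability is at most $2^{1-d}$. $\Box$

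Fix a choice as in Lemma \ref{random}. Let $\Gamma$ have a vertex $v=(Y,\psi)$ for each slice and each of its tests, with $N_v=\ker\pi_Y$ and $M_v=\ker(\psi\pi_Y)$. Join two distinct vertices whenever their slices intersect. Each seed lies in $g^2$ slices, and each slice has $2^{O(\Lambda)}$ tests, so $|\Gamma|\le2^{L+O(\Lambda)}$ by (\ref{seeds}).

Take the families $\mathcal L_v$ from Lemma \ref{reduce}. The matrix $A$ has one row for each coset of each $N\in\bigcup_v\mathcal L_v$. The $j$th entry of that row is $1$ if $z_j$ lies in the coset and $0$ otherwise. Thus
\[
m\le2^{D_0}\,2^{L+O(\Lambda)}\le2^{O(\Lambda)}k^2\log n.
\]
For $x\in\R^n$, put $\xi_x=\sum_jx_j\delta_{z_j}$. The vector $Ax$ lists the values of the functions $\xi_x^N$.

\subsection{Verification of the two conditions}

\emph{Proof of (\ref{A1}).} One inclusion is trivial. For the other, let $|S|\le k$ and $A_{Z(S)}x=0$. A coset that misses $z_S$ gives a row in $Z(S)$. So each $\xi_x^N$ is supported in the image of $z_S$, and is $k$-sparse. Take the $(K/2)$-section given by Lemma \ref{reduce}.

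Vertices with the same slice are adjacent, so the section consists of one function $\mu_Y$ on $\F_2^D$ for each slice. Since $M_v\in\mathcal L_v$, we have $\psi\mu_Y=\psi\pi_Y\xi_x$ for every test $\psi$ of $Y$. If $a\in Y\cap Y'$, then $\ker P_a\supseteq\ker\pi_Y+\ker\pi_{Y'}$. Hence $\mu_a:=\rho_{Y,a}\mu_Y$ does not depend on the slice $Y\ni a$.

\emph{Step 1: if $Y$ is $S$-good, then $\mu_Y$ is supported in $\pi_Y(z_S)$.} Otherwise $T=\supp\mu_Y\setminus\pi_Y(z_S)$ is nonempty, and by Lemma \ref{facts}(i) some $u$ is isolated in $T$ by at least $49/50$ of the tests. One of these tests also satisfies $\psi(u)\notin\psi\pi_Y(z_S)$. At the point $\psi(u)$, the function $\psi\mu_Y$ equals $\mu_Y(u)\ne0$, whereas $\psi\pi_Y\xi_x$ vanishes. This is a contradiction.

\emph{Step 2: some $x'\in\R^S$ satisfies $\mu_a=P_a\xi_{x'}$ for more than half of the seeds.} For an $S$-regular seed $a$, define $x(a)\in\R^S$ by $x(a)_j=\mu_a(P_az_j)$, $j\in S$. By Step 1, $\mu_Y=\pi_Y\xi_{x(a)}$ for each $Y\ni a$, and the points $\pi_Yz_j$, $j\in S$, are distinct. So two $S$-regular seeds in a common slice give the same vector.

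Take independent seeds $a,a'$, and pass from $a$ to $a'$ one coordinate at a time. Each of the $p+1$ seeds on the way is uniform, and consecutive ones share a slice. With probability at least $1-17(p+1)L^{-2}>1/2$, all are $S$-regular, and then $x(a)=x(a')$. Fixing a suitable $a'$ and putting $x'=x(a')$ proves the claim.

\emph{Step 3: $\mu_Y=\pi_Y\xi_{x'}$ for every slice.} Let $U=\{a:\mu_a\ne P_a\xi_{x'}\}$. The function $\mu_Y-\pi_Y\xi_{x'}$ is $K$-sparse. If it is nonzero, then by (\ref{slice}) and Lemma \ref{facts}(i), $U$ contains all but a fraction $48L^{-3}$ of $Y$. This applies in particular to every slice that meets $U$.

Suppose that $U\ne\emptyset$. Start from a seed in $U$ and resample the coordinates of each of the $g^2$ branches in turn. The final seed is uniform, and it lies in $U$ with probability at least $1-48g^2L^{-3}>1/2$. This contradicts Step 2. So $U=\emptyset$, and the claim follows.

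For every $v=(Y,\psi)$ and $N\in\mathcal L_v$ we now have $\xi_x^N=\mu_Y^N=\xi_{x'}^N$. Hence $Ax=Ax'$. $\Box$

\emph{Proof of (\ref{A2}).} This is a simple form of the null space argument for expanders \cite{BGIKS}. Let $|S|\le k$, and let $f=\psi\pi_Y$ for a uniform vertex $(Y,\psi)$. The slice $Y$ may be drawn by choosing a seed and a branch. Fix $j\notin S$. If the seed is both $S$-regular and $(S\cup\{j\})$-regular, then $Y$ is $S$-good and $\pi_Yz_j\notin\pi_Y(z_S)$. Therefore
\begin{equation}\label{coll}
\Pr\big(f(z_j)\in f(z_S)\big)\le34L^{-2}+\tfrac18\le\tfrac14.
\end{equation}
If $Ah=0$, then $f\xi_h=0$, because $\ker f=M_v\in\mathcal L_v$. The components of $h$ thus add up to zero on each fiber of $f$, and so
\[
\sum_{i\in S:\ f(z_i)\notin f(z_{S\setminus\{i\}})}|h_i|\ \le\sum_{j\notin S:\ f(z_j)\in f(z_S)}|h_j|.
\]
Take expectations, and apply (\ref{coll}) to $S\setminus\{i\}$ on the left and to $S$ on the right. This gives $\frac34\|h_S\|_1\le\frac14\|h_{\bar S}\|_1$, and completes the proof of Theorem \ref{main}. $\Box$

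\section{Conclusions}

The 1-bit basis pursuit recovers the signs of all $k$-sparse signals from $\min\{n,k^2\log n\}^{1+o(1)}$ measurements, and this exponent is optimal among all decoders. For $k\ge2$ the S-RRSP cannot give such a result, since it excludes every matrix with $m<n$. The ZRSP, which characterizes recovery that is stable under redundant measurements, can be met with this number of rows.

Our construction is randomized and asymptotic, its constants are large, and it assumes noiseless measurements. We have not determined whether the factor $2^{C\Lambda}$ can be removed, that is, whether $M(n,k)=O(k^2\log n)$.

\begin{thebibliography}{99}

\bibitem{ABK} J. Acharya, A. Bhattacharyya and P. Kamath, Improved bounds for universal one-bit compressive sensing, in \emph{Proc. IEEE Int. Symp. Inf. Theory} (2017); arXiv:1705.00763.

\bibitem{BS} E. Ben-Sasson and M. Sudan, Robust locally testable codes and products of codes, \emph{Random Structures Algorithms}, 28, 387--402 (2006).

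\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, in \emph{Proc. 46th Allerton Conf.} (2008).

\bibitem{BB} P. Boufounos and R. Baraniuk, 1-bit compressive sensing, in \emph{Proc. 42nd Annu. Conf. Inf. Sci. Syst.}, 16--21 (2008).

\bibitem{Che} M. Cheraghchi, \emph{Applications of Derandomization Theory in Coding}, PhD thesis, EPFL, 2010; arXiv:1107.4709.

\bibitem{CI} M. Cheraghchi and P. Indyk, Nearly optimal deterministic algorithm for sparse Walsh--Hadamard transform, \emph{ACM Trans. Algorithms}, 13 (2017); arXiv:1504.07648.

\bibitem{CKLG} G. Chinot, F. Kuchelmeister, M. L\"offler and S. van de Geer, AdaBoost and robust one-bit compressed sensing, \emph{Math. Stat. Learn.}, 5 (2022).

\bibitem{DeV} R. DeVore, Deterministic constructions of compressed sensing matrices, \emph{J. Complexity}, 23, 918--925 (2007).

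\bibitem{DD} Y. Dikstein and I. Dinur, Agreement theorems for high dimensional expanders in the low acceptance regime: the role of covers, arXiv:2308.09582 (2023).

\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Springer, NY, 2013.

\bibitem{Fur} Z. F\"uredi, On $r$-cover-free families, \emph{J. Combin. Theory Ser. A}, 73, 172--173 (1996).

\bibitem{GNJN} S. Gopi, P. Netrapalli, P. Jain and A. Nori, One-bit compressed sensing: provable support and vector recovery, in \emph{Proc. 30th Int. Conf. Machine Learning}, 154--162 (2013).

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan, Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes, \emph{J. ACM}, 56, no. 4, Article 20 (2009).

\bibitem{JLBB} L. Jacques, J. Laska, P. Boufounos and R. Baraniuk, Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors, \emph{IEEE Trans. Inf. Theory}, 59, 2082--2102 (2013).

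\bibitem{MP} A. Mazumdar and S. Pal, Support recovery in universal one-bit compressed sensing, in \emph{Proc. 13th Innovations in Theoretical Computer Science Conf.}, 106:1--106:20 (2022).

\bibitem{PV} Y. Plan and R. Vershynin, One-bit compressed sensing by linear programming, \emph{Comm. Pure Appl. Math.}, 66, 1275--1297 (2013).

\bibitem{SS} M. Sipser and D. Spielman, Expander codes, \emph{IEEE Trans. Inf. Theory}, 42, 1710--1722 (1996).

\bibitem{SDY} S. Stojanovic, K. Donhauser and F. Yang, Tight bounds for maximum $\ell_1$-margin classifiers, in \emph{Proc. 35th Int. Conf. Algorithmic Learning Theory} (2024).

\bibitem{Zhao} Y.-B. Zhao, RSP-based analysis for sparsest and least $\ell_1$-norm solutions to underdetermined linear systems, \emph{IEEE Trans. Signal Process.}, 61, 5777--5788 (2013).

\bibitem{ZX} Y.-B. Zhao and C. Xu, 1-bit compressive sensing: reformulation and RRSP-based sign recovery theory, arXiv:1412.5514 (2014).

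\end{thebibliography}
\end{document}
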